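\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Problem}[subsection]{The Multiplicativity Problem}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\newtheorem*{uTheorem}{Theorem}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\bt}{b^{(2)}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A K\"unneth formula for the $\ell^2$--Betti numbers of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ordinary Betti numbers are not multiplicative in fibrations. We prove that
$\ell^2$--Betti numbers are multiplicative when the base is aspherical and the
fundamental groups are either locally indicable, or residually finite with the
group of the base good in the sense of Serre. The fiber may have homology in
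any set of degrees and the monodromy is arbitrary. The main point is that the
Serre spectral sequence with $\ell^2$--coefficients has no higher
differentials. As a consequence, if $N$ and $Q$ are locally indicable groups of
type $F_\infty$, then every extension of $N$ by $Q$ has the $\ell^2$--Betti
numbers of $N\times Q$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{Problem}\label{problem}
Let $F\to E\to B$ be a fibration of connected complexes of finite type, with
$B$ aspherical. Do the $\ell^2$--Betti numbers of the universal covers satisfy
\begin{equation}\tag{$*$}
\bt_n(\widetilde E)=\sum_{i+j=n}\bt_i(\widetilde B)\,\bt_j(\widetilde F)\ ?
\end{equation}
\end{Problem}

For a product this is the K\"unneth Formula. The analog for ordinary Betti
numbers is false already for circle bundles over the torus. Some condition on
$B$ is needed, as the Hopf fibration shows.

The classical results on Problem~\ref{problem} are vanishing theorems.
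L\"uck proved in \cite{L1} that mapping tori are $\ell^2$--acyclic. Vanishing
passes from the fiber to the total space \cite[Theorem 6.67]{L3}, and
refinements of this are due to Gaboriau \cite{Ga} and to Sauer and Thom
\cite{ST}. In \cite[Question 5.3]{L4}, L\"uck asked whether vanishing also
passes from the base to the total space. Formula $(*)$ is the exact form of
these statements.

There are two difficulties, and both can be seen in the Serre spectral
sequence. The first is the monodromy, which acts on the homology of the fiber
by operators that need not be unitary. This led L\"uck to ask whether twisting
by a finite dimensional representation simply multiplies $\ell^2$--Betti
numbers by its dimension. The answer is yes for sofic groups, by Boschheidgen
and Jaikin-Zapirain \cite{BJ}, and for locally indicable groups, by Kielak and
Sun \cite{KS}. When $\pi_1E\to\pi_1B$ is an isomorphism, these theorems
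determine the second page, and so they give the inequality $\le$ in $(*)$.

The second difficulty lies in the higher differentials. Kielak and Sun obtain
equality when the fiber has the homology of a sphere of high dimension, or
nearly so; there the differentials vanish for reasons of degree. In general
there is ample room for them. For a sphere bundle, the differential is the cup
product with the Euler class.

Here we show that the higher differentials vanish for two large classes of
groups, with no restriction on degrees. Put $N=\pi_1F$, $G=\pi_1E$ and
$Q=\pi_1B$. The first result (Corollary~\ref{cor:li}) includes all fibrations
over aspherical complexes in the setting of \cite{KS}, where $N$ is trivial. It
also allows $N$ to be infinite.

\begin{uTheorem}
Formula $(*)$ holds if $N$ and $Q$ are locally indicable.
\end{uTheorem}

It suffices that this hypothesis hold in a finite cover of $E$. Moreover,
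asphericity of $B$ can be weakened to a homological condition on the pullback
of the fibration to $\widetilde B$ (Theorem~\ref{thm:li}). The second result
(Theorem~\ref{thm:good}) is proved by a different method.

\begin{uTheorem}
Suppose that $G$ and $Q$ are residually finite. Then $(*)$ holds in each of the
following cases.
\begin{enumerate}
\item The group $Q$ is good.
\item The fiber is aspherical, $N$ is good, and the map of profinite
completions $\widehat N\to\widehat G$ is injective.
\end{enumerate}
\end{uTheorem}

For group extensions we get the following (Corollary~\ref{cor:ext}).

\begin{uTheorem}
Let $1\to N\to G\to Q\to1$ be exact, with $N$ and $Q$ of type $F_\infty$.
Suppose that $N$ and $Q$ are both locally indicable, or that both are
residually finite and one of them is good and the sequence splits. Then
$$\bt_n(G)=\sum_{i+j=n}\bt_i(Q)\,\bt_j(N)\quad\text{for all }n.$$
\end{uTheorem}

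We do not solve Problem~\ref{problem} for arbitrary fundamental groups; see
Section~\ref{sec:rest}.

Both proofs start from the fact that the fibration is trivial over
$\widetilde B$. The trivialization is usually given by unbounded cochains, and
these do not act on $\ell^2$--cochains. So we look for other coefficients on
which they do act, and which still detect $\ell^2$--Betti numbers. For locally
indicable groups we use formal series with well-ordered support, by way of a
theorem of Gr\"ater \cite{Gr}. The untwisting is then a form of Fell's
absorption principle. For good groups we trivialize the fibration modulo a
prime $\ell$ on a finite cover, and let $\ell$ tend to infinity. The idea of
removing a twist by reduction modulo large primes is taken from \cite{BJ}.

Sections~\ref{sec:prelim} and~\ref{sec:LH} contain background material. The
two proofs occupy Sections~\ref{sec:li} and~\ref{sec:good}, which are
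independent of each other. Section~\ref{sec:cons} gives applications.

\section{$\ell^2$--Betti numbers}\label{sec:prelim}

The general reference for this section is \cite{L3}.

\subsection{Notation}
A space has \emph{finite type} if it is homotopy equivalent to a $CW$ complex
with finitely many cells in each dimension. Let $\overline X\to X$ be a regular
cover of such a space, with group $G$. We denote its $\ell^2$--Betti numbers
by $\bt_n(\overline X;G)$, and we omit $G$ for the universal cover. For a left
$G$--module $Z$, the cohomology of $\Hom_G(S_*(\overline X),Z)$ is written
$H^*_G(\overline X;Z)$. Here $S_*$ denotes singular chains.

\subsubsection{Finite index}\label{index}
If $\Gamma$ has finite index in $G$, then
$\bt_n(\overline X;\Gamma)=[G:\Gamma]\,\bt_n(\overline X;G)$.

\subsubsection{L\"uck's Approximation Theorem \cite{L2}}\label{approx}
Let $X$ be connected and of finite type. Let
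$\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of finite index in
$G=\pi_1X$ with trivial intersection. Then
$$\bt_n(\widetilde X)=\lim_{i\to\infty}
\frac{b_n(\widetilde X/\Gamma_i;\BQ)}{[G:\Gamma_i]}.$$

\subsection{Division rings}
Let $\D(G)$ be the division closure of $\BQ G$ in the algebra of operators
affiliated to the von Neumann algebra of $G$. If $H\subset G$, then
$\D(H)\subset\D(G)$.

\subsubsection{}\label{dim}
If $\D(G)$ is a division ring, then so is $\D(H)$ for every subgroup $H$, and
$$\bt_n(\overline X;G)=\dim_{\D(G)}H^n_G(\overline X;\D(G)).$$
Here $G$ acts by left multiplication, so the cohomology is a right vector
space. See \cite{Li} and \cite[Chapter 10]{L3}.

\subsubsection{}\label{atiyah}
A group is \emph{locally indicable} if each of its nontrivial finitely
generated subgroups maps onto $\BZ$. This class is closed under extensions.
Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} proved that $\D(G)$ is a
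division ring for every countable locally indicable group $G$.

\subsubsection{Crossed products}\label{crossed}
Suppose $1\to N\to G\to Q\to1$ is exact, and put $K=\D(N)$. For $q\in Q$, set
$K_q=gK=Kg\subset\D(G)$, where $g$ is any lift of $q$. The sum of the $K_q$ is
direct, and it is a crossed product $K*Q$ \cite[Chapter 10]{L3}.

Now assume that $\D(G)$ is a division ring. It is generated by $K*Q$ as a
division ring. For a subgroup $H\subset Q$, the division closure of $K*H$ is
$\D$ of the preimage of $H$. So we may apply the previous paragraph to the
preimages of $H'\lhd H\subset Q$, where $H/H'$ is infinite cyclic. It shows
that the powers of a lift of a generator of $H/H'$ are linearly independent
over the division closure of $K*H'$. This says that $\D(G)$ is a
\emph{Hughes-free} division ring of fractions of $K*Q$.

\subsection{Series with well-ordered support}\label{series}
Keep the notation of \ref{crossed}, and let $Q$ be locally indicable. Then $Q$
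has a Conradian left-invariant order (see \cite{N}); we fix one. Define
$$\Pi=\prod_{q\in Q}K_q,\qquad
M=\{x\in\Pi : \text{the support of $x$ is well-ordered}\}.$$
Left multiplication makes $\Pi$ a module over $K*Q$. Left translates, finite
unions and subsets of well-ordered sets are well-ordered. In particular, $M$
is a submodule.

\begin{Theorem}[Gr\"ater \cite{Gr}]\label{grater}
Let $K$ be a division ring and $Q$ a group with a Conradian left order. If
$K*Q$ has a Hughes-free division ring of fractions $\D$, then the action of
$K*Q$ on the module $M$ of series with well-ordered support extends to $\D$.
\end{Theorem}

\subsubsection{}\label{faithful}
So, when $\D(G)$ is a division ring, $M$ is a nonzero left vector space over
it. The functor $-\otimes_{\D(G)}M$ is therefore exact and faithful. We never
need to count dimensions in $M$.

\section{The Serre spectral sequence}\label{sec:LH}

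\subsection{Fibrations}\label{setup}
Let $p\colon E\to B$ be a fibration, where $B$ is a connected $CW$ complex with
finitely many cells in each dimension. Assume that the fiber $F$ is connected
and of finite type. Then $E$ has finite type too. Put $Q=\pi_1B$.

Fix a factorization $\pi_1E\to G\to Q$ of $p_*$ into two surjections, and let
$N$ be the kernel of $G\to Q$. Let $\overline E$ be the cover of $E$ with group
$G$. It fibers over $\widetilde B$. The fiber $\overline F_b$ over a point
$b\in\widetilde B$ is $N$--homotopy equivalent to the cover $\overline F$ of
$F$ with group $N$.

\subsubsection{}\label{aspherical}
If $B$ is aspherical, then $\overline F\to\overline E$ is an $N$--homotopy
equivalence. If in addition $G=\pi_1E$, then $N=\pi_1F$ and
$\overline F=\widetilde F$.

\subsubsection{The first page}\label{first}
Let $I_s$ be the set of $s$--cells of $B$. Choose a lift of each cell $e$ to
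$\widetilde B$, and let $\overline F_e$ be the fiber over its center. Let $Z$
be a $G$--module. The preimages of the skeleta of $B$ give a spectral sequence
converging to $H^*_G(\overline E;Z)$, with
$$\E_1^{s,j}(Z)=\bigoplus_{e\in I_s}H^j_N(\overline F_e;Z).$$

\subsubsection{Change of coefficients}\label{change}
Suppose $\D=\D(G)$ is a division ring and $Z$ is a left $\D$--module. The
natural map
$$\Hom_G(S_*(\overline E),\D)\otimes_\D Z\to\Hom_G(S_*(\overline E),Z)$$
preserves the filtrations. Since $F$ has finite type, it is an isomorphism on
each summand of the first page. Hence
$\E_r(Z)\cong\E_r(\D)\otimes_\D Z$ for all $r\ge1$, compatibly with the
differentials.

\subsection{The Leray--Hirsch argument}
We need this classical argument with local coefficients, and we need to keep
track of the individual cells. Let $k$ be a field, let $X$ and $Z$ be
$kG$--modules, and let $Y$ be a $kQ$--module. Let
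$\mu\colon X\otimes_kY\to Z$ be a $G$--map.

\begin{Lemma}\label{LH}
Fix $n\le\infty$. For each $j\le n$, suppose we are given classes
$c_{j,1},\dots,c_{j,\beta_j}\in H^j_G(\overline E;X)$ such that the map
$$Y^{\beta_j}\to H^j_N(\overline F_b;Z),\qquad
(y_\alpha)\mapsto\sum_\alpha
\mu\bigl(c_{j,\alpha}|_{\overline F_b}\otimes y_\alpha\bigr),$$
is bijective for every $b\in\widetilde B$. Then the following hold for
$j\le n$.
\begin{enumerate}
\item The complex $(\E_1^{*,j}(Z),d_1)$ is isomorphic to the sum of $\beta_j$
copies of the cellular cochain complex $C^*(B;Y)$. The isomorphism respects
the direct sum decompositions indexed by the cells of $B$.
\item The differential $d_r$ vanishes on $\E_r^{*,j}(Z)$ for all $r\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose cocycles representing the $c_{j,\alpha}$. For each pair $(j,\alpha)$,
take a copy of the singular cochain complex of $B$ with coefficients in $Y$,
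filtered by skeleta and shifted in degree by $j$. Map it to
$\Hom_G(S_*(\overline E),Z)$ by $u\mapsto\mu(p^*u\cup c_{j,\alpha})$. The sum
of these maps is a filtered chain map.

The first page of the source has $C^*(B;Y)^{\beta_j}$ in row $j$, and its
higher differentials are zero. On the summand belonging to a cell $e$, the
induced map of first pages is, up to sign, the map in the hypothesis for
$\overline F_e$. This proves (1).

In particular, the map of second pages is onto in the rows $j\le n$. Suppose
the map of $r$th pages is onto in these rows, for some $r\ge2$. Then $d_r$
vanishes on them, because it vanishes in the source. So the map of $(r+1)$st
pages is onto in these rows as well. Statement (2) follows by induction.
\end{proof}

\section{Locally indicable groups}\label{sec:li}

\subsection{Statement}
We use the notation of \ref{setup}, and we put $K=\D(N)$.

\begin{Theorem}\label{thm:li}
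Suppose that $N$ and $Q$ are locally indicable, and that the restriction map
$H^*_N(\overline E;K)\to H^*_N(\overline F;K)$ is onto. Then, for all $n$,
$$\bt_n(\overline E;G)=\sum_{s+j=n}\bt_s(\widetilde B)\,\bt_j(\overline F;N).$$
\end{Theorem}

The hypothesis on the restriction map holds if $B$ is aspherical, by
\ref{aspherical}. If $N$ is trivial, it says that the rational cohomology of
$F$ extends over the pullback of $E$ to $\widetilde B$.

The proof occupies \ref{modules}--\ref{count}. By \ref{atiyah}, the rings $K$,
$\D(G)$, $\D(Q)$ and $\D(N\times Q)$ are division rings. We write
$\beta_j=\bt_j(\overline F;N)=\dim_KH^j_N(\overline F;K)$.

\subsection{Three modules}\label{modules}
Let $\Pi$ and $M$ be as in \ref{series}. Let $M'$ be the module which plays
the role of $M$ for the extension $N\times Q$. Thus $M'$ consists of the
functions $f\colon Q\to K$ with well-ordered support. We regard it as a
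$Q$--module, with $(qf)(q')=f(q^{-1}q')$, and we let $G$ act through $Q$. By
Theorem~\ref{grater}, $M$ is a vector space over $\D(G)$. By the same theorem,
$M'$ is a vector space over $\D(N\times Q)$, and hence over $\D(Q)$.

\subsubsection{The pairing}
Define $\mu\colon\Pi\otimes_\BQ M'\to M$ by
$$\mu(x\otimes f)_q=x_q\,f(q).$$
The support of $\mu(x\otimes f)$ lies in that of $f$, so it is well-ordered.
Notice that no condition is placed on the growth of $x$. If $g\in G$ has image
$\bar g$ in $Q$, then
$$\bigl(g\,\mu(x\otimes f)\bigr)_q
=g\,x_{\bar g^{-1}q}\,f(\bar g^{-1}q)=\mu(gx\otimes\bar gf)_q.$$
So $\mu$ is a $G$--map.

\subsection{Untwisting}\label{untwist}
By hypothesis, there are cocycles
$a_{j,1},\dots,a_{j,\beta_j}\in\Hom_N(S_j(\overline E),K)$ which restrict to a
basis of $H^j_N(\overline F;K)$. Transport along paths in $\widetilde B$ shows
that they restrict to a basis of $H^j_N(\overline F_b;K)$ for every $b$. For a
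singular simplex $\sigma$ of $\overline E$, set
$$c_{j,\alpha}(\sigma)_q=g\,a_{j,\alpha}(g^{-1}\sigma)\in K_q,$$
where $g$ is a lift of $q$. This does not depend on the lift. It defines a
cocycle $c_{j,\alpha}\in\Hom_G(S_j(\overline E),\Pi)$.

\begin{Lemma}\label{basis}
The classes of the $c_{j,\alpha}$ satisfy the hypothesis of Lemma~\ref{LH},
with $(X,Y,Z)=(\Pi,M',M)$ and $n=\infty$.
\end{Lemma}

\begin{proof}
Fix $b$. For $q\in Q$ with lift $g$, the formula
$a\mapsto g\,a(g^{-1}\,\cdot\,)$ gives an isomorphism of right $K$--vector
spaces
$$H^j_N(\overline F_{q^{-1}b};K)\to H^j_N(\overline F_b;K_q).$$
Therefore the $q$--components of $c_{j,1},\dots,c_{j,\beta_j}$ restrict to a
basis of the target.

Next we compute $H^j_N(\overline F_b;M)$, using a complex $C_*$ of finitely
generated free $\BZ N$--modules which is chain homotopy equivalent to
$S_*(\overline F_b)$. Since $C_j$ is finitely generated, $\Hom_N(C_j,M)$ is the
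set of families in $\prod_q\Hom_N(C_j,K_q)$ with well-ordered support. The
coboundary acts on each component separately. We may choose representatives
and primitives one component at a time, taking zero whenever the given
component is zero, and this does not enlarge supports. Hence
$H^j_N(\overline F_b;M)$ is the set of families
$(z_q)\in\prod_qH^j_N(\overline F_b;K_q)$ with well-ordered support.

Expand each $z_q$ in the basis of the first paragraph. The coefficients define
functions $f_1,\dots,f_{\beta_j}\colon Q\to K$. The support of $(z_q)$ is the
union of the supports of the $f_\alpha$. So it is well-ordered exactly when
every $f_\alpha$ lies in $M'$.
\end{proof}

\subsection{Counting dimensions}\label{count}
Let $\E_r=\E_r(\D(G))$. We have
$H^j_N(\overline F_e;\D(G))\cong H^j_N(\overline F_e;K)\otimes_K\D(G)$. So each
cell $e\in I_s$ contributes a summand of dimension $\beta_j$ to $\E_1^{s,j}$.

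\begin{Lemma}\label{degenerate}
The differential $d_r$ of $\E_r$ is zero for all $r\ge2$.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{LH} and~\ref{basis}, this is true with coefficients in $M$. By
\ref{change}, that says $d_r\otimes1_M=0$. Now use \ref{faithful}.
\end{proof}

The isomorphism of Lemma~\ref{LH}(1) is not $\D(G)$--linear. Nevertheless it
determines the rank of $d_1$, because it respects the cells.

\begin{Lemma}\label{rank}
Let $\rho_s$ be the rank of the cellular coboundary
$\delta\colon C^s(B;\D(Q))\to C^{s+1}(B;\D(Q))$. Then
$d_1\colon\E_1^{s,j}\to\E_1^{s+1,j}$ has rank $\beta_j\rho_s$.
\end{Lemma}

\begin{proof}
The rows of the matrix of $\delta$ are indexed by $I_{s+1}$. Let
$J\subset I_{s+1}$ index a maximal independent set of rows, so that
$|J|=\rho_s$. In each of the complexes under discussion, let $\pi_J$ be the
projection onto the summands indexed by $J$. Then
$$\pi_J\delta\ \text{ is onto}\qquad\text{and}\qquad
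\ker(\pi_J\delta)=\ker\delta.$$
Both properties persist after tensoring with the $\D(Q)$--vector space $M'$.
By Lemma~\ref{LH}(1), they hold with $\delta$ replaced by the differential
$d_1$ of $\E_1^{*,j}(M)$. By \ref{change} and \ref{faithful}, they then hold
for the differential $d_1$ of $\E_1^{*,j}$. So the rank of $d_1$ is the
dimension of the target of $\pi_J$, which is $\beta_j|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:li}]
By Lemma~\ref{rank} and \ref{dim},
$$\dim\E_2^{s,j}=\beta_j\bigl(|I_s|-\rho_s-\rho_{s-1}\bigr)
=\beta_j\,\bt_s(\widetilde B).$$
By Lemma~\ref{degenerate}, $\E_2=\E_\infty$. Sum over $s+j=n$ and apply
\ref{dim} again.
\end{proof}

\begin{Corollary}\label{cor:li}
Let $B$ be aspherical. Suppose $\pi_1E$ has a subgroup $\Gamma$ of finite index
such that $\Gamma\cap\pi_1F$ and $p_*\Gamma$ are locally indicable. Then $(*)$
holds.
\end{Corollary}

\begin{proof}
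Take $G=\pi_1E$. The cover of $E$ corresponding to $\Gamma$ fibers over the
cover of $B$ corresponding to $p_*\Gamma$, and Theorem~\ref{thm:li} applies to
it. Since $[G:\Gamma]=[N:\Gamma\cap N]\,[Q:p_*\Gamma]$, the result follows from
\ref{index}.
\end{proof}

\section{Good groups}\label{sec:good}

\subsection{Statement}
In this section $B$ is aspherical and $G=\pi_1E$, so that $N=\pi_1F$.

\subsubsection{}\label{gooddef}
A group $H$ is \emph{good} if $H^*(\widehat H;A)\to H^*(H;A)$ is an isomorphism
for every finite $H$--module $A$ \cite[I.2.6]{Se}. Subgroups of finite index
in a good group are good. Two consequences of the definition will be used.
Every class in $H^s(H;A)$ is inflated from a finite quotient of $H$. And, if
$s>0$, every such class restricts to zero on some subgroup of finite index.
Free groups, surface groups and right-angled Artin groups are good \cite{Lo},
as are all virtually compact special groups \cite{Sc}.

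\begin{Theorem}\label{thm:good}
Suppose that $G$ and $Q$ are residually finite. Assume either that
\begin{enumerate}
\item $Q$ is good, or that
\item $F$ is aspherical, $N$ is good, and $\widehat N\to\widehat G$ is
injective.
\end{enumerate}
Then $(*)$ holds.
\end{Theorem}

\subsection{Split covers}
A subgroup $\Gamma$ of finite index in $G$ determines a fibration of finite
covers, $F_\Gamma\to E_\Gamma\to B_\Gamma$, with fundamental groups
$\Gamma\cap N$, $\Gamma$ and $p_*\Gamma$. Fix a degree $n$ and a prime $\ell$.
Call $\Gamma$ \emph{split} if
$H^j(E_\Gamma;\BF_\ell)\to H^j(F_\Gamma;\BF_\ell)$ is onto for all $j\le n$.

\subsubsection{}\label{product}
If $\Gamma$ is split, then Lemma~\ref{LH} applies to $E_\Gamma\to B_\Gamma$
with $X=Y=Z=\BF_\ell$. Every differential which enters or leaves total degree
$n$ starts in a row $j\le n$. Hence
$$b_n(E_\Gamma;\BF_\ell)
=\sum_{s+j=n}b_s(B_\Gamma;\BF_\ell)\,b_j(F_\Gamma;\BF_\ell).$$

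\begin{Lemma}\label{split}
Under either hypothesis of Theorem~\ref{thm:good}, every normal subgroup
$\Gamma$ of finite index in $G$ contains a split subgroup which is normal and
of finite index in $G$.
\end{Lemma}

\begin{proof}
(1) Let $Q'$ range over the normal subgroups of finite index in $Q$ which lie
in $p_*\Gamma$, and put $\Gamma'=\Gamma\cap p_*^{-1}(Q')$. The fiber of
$E_{\Gamma'}$ is always $F_\Gamma$. The direct limit of the Serre spectral
sequences of these fibrations has second page
$$\varinjlim_{Q'}H^s\bigl(Q';H^j(F_\Gamma;\BF_\ell)\bigr).$$
The coefficient module is finite. So this limit is $H^j(F_\Gamma;\BF_\ell)$
for $s=0$, and it is zero for $s>0$ by \ref{gooddef}. Thus every class of
$F_\Gamma$ extends over $E_{\Gamma'}$ once $Q'$ is small enough. There are only
finitely many classes of degree at most $n$, so some $\Gamma'$ is split.

(2) Put $N_0=\Gamma\cap N$. By \ref{gooddef}, all classes of degree at most $n$
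in $H^*(N_0;\BF_\ell)$ are inflated from a single finite quotient $N_0/N_1$.
Since $\widehat N\to\widehat G$ is injective, there is a normal subgroup
$\Lambda$ of finite index in $G$ with $\Lambda\subset\Gamma$ and
$\Lambda\cap N\subset N_1$. Let $\Gamma'=N_0\Lambda$. It is normal in $G$, it
lies in $\Gamma$, and $\Gamma'\cap N=N_0$. The homomorphism
$$\Gamma'\to\Gamma'/\Lambda\cong N_0/(\Lambda\cap N)\to N_0/N_1$$
extends the quotient map of $N_0$. Therefore $\Gamma'$ is split.
\end{proof}

\subsection{Large primes}
The split covers depend on $\ell$, and we have no control over their degrees.
What saves us is that the following standard estimate is uniform in the cover.

\begin{Lemma}\label{hadamard}
Let $X$ be a space of finite type and let $j\ge0$. There is a constant $C$ such
that, for every cover $X'\to X$ of finite degree $m$ and every prime $\ell$,
$$0\le b_j(X';\BF_\ell)-b_j(X';\BQ)\le\frac{Cm}{\log\ell}.$$
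\end{Lemma}

\begin{proof}
We may assume that $X$ is a $CW$ complex with finite skeleta. Let $A$ be the
cellular boundary matrix of $X'$ in degree $j$ or $j+1$. There is a constant
$c\ge2$, depending only on $X$ and $j$, such that $A$ has at most $cm$ columns
and each column has Euclidean norm at most $c$. Let $r$ be the rank of $A$ over
$\BQ$, and let $r-e$ be its rank over $\BF_\ell$. Every $r\times r$ minor is
divisible by $\ell^e$, and one of them is nonzero. Hadamard's inequality gives
$\ell^e\le c^{cm}$. The lemma follows with $C=2c\log c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Fix $n$ and $\ell$. Since $G$ and $Q$ are residually finite, there are normal
subgroups $\Lambda_i$ of finite index in $G$ with $\bigcap\Lambda_i=1$ and
$\bigcap p_*\Lambda_i=1$. Put $\Gamma_0=G$. Use Lemma~\ref{split} to choose,
inductively, split normal subgroups
$\Gamma_i\subset\Gamma_{i-1}\cap\Lambda_i$. Then \ref{approx} applies to each
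of the chains $(\Gamma_i)$, $(\Gamma_i\cap N)$ and $(p_*\Gamma_i)$.

Divide the equation in \ref{product} by
$[G:\Gamma_i]=[Q:p_*\Gamma_i]\,[N:\Gamma_i\cap N]$. Each Betti number is now
divided by the degree of its own cover. These ratios are bounded by numbers of
cells in fixed models of $E$, $B$ and $F$. By Lemma~\ref{hadamard}, replacing
$\BF_\ell$ by $\BQ$ changes the two sides by at most $C'/\log\ell$ in all,
where $C'$ is independent of $i$ and of $\ell$. Letting $i\to\infty$, we get
$$\Bigl|\bt_n(\widetilde E)
-\sum_{s+j=n}\bt_s(\widetilde B)\,\bt_j(\widetilde F)\Bigr|
\le\frac{C'}{\log\ell}.$$
The left side does not depend on $\ell$, so it is zero.
\end{proof}

\section{Some consequences}\label{sec:cons}

\subsection{Group extensions}

\begin{Corollary}\label{cor:ext}
Let $1\to N\to G\to Q\to1$ be exact, with $N$ and $Q$ of type $F_\infty$. Then
$\bt_n(G)=\sum_{i+j=n}\bt_i(Q)\,\bt_j(N)$ for all $n$, in each of the following
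cases.
\begin{enumerate}
\item Both $N$ and $Q$ are locally indicable.
\item Both $G$ and $Q$ are residually finite, and $Q$ is good.
\item Both $N$ and $Q$ are residually finite, $N$ is good, and the sequence
splits.
\end{enumerate}
Case (2) applies to every split extension of residually finite groups with $Q$
good.
\end{Corollary}

\begin{proof}
Apply Corollary~\ref{cor:li} or Theorem~\ref{thm:good} to $BN\to BG\to BQ$.
Only the split cases need comment. Since $N$ is finitely generated, each of its
subgroups of finite index contains a characteristic subgroup $N_1$ of finite
index. Then $N_1\rtimes Q$ has finite index in $G$ and meets $N$ in $N_1$. So
$\widehat N\to\widehat G$ is injective, and $G$ is residually finite whenever
$N$ and $Q$ are.
\end{proof}

\subsubsection{Example}
Let $A_L$ be the right-angled Artin group of a finite flag complex $L$. Davis
and Leary \cite{DL} showed that $\bt_j(A_L)$ is the reduced Betti number
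$\tilde b_{j-1}(L)$. So, for every residually finite group $Q$ of type
$F_\infty$ and every action of $Q$ on $A_L$,
$$\bt_n(A_L\rtimes Q)=\sum_j\tilde b_{j-1}(L)\,\bt_{n-j}(Q).$$
Both $A_L$ and $Q$ can have $\ell^2$--homology in many degrees, so this cannot
be read off from the shape of the spectral sequence.

\subsection{Universal covers of finite type}

\begin{Corollary}
Let $X$ be a connected complex such that $X$ and $\widetilde X$ have finite
type and $Q=\pi_1X$ has type $F_\infty$. Suppose that $Q$ is virtually locally
indicable, or that it is residually finite and good. Then
$$\bt_n(\widetilde X)=\sum_{i+j=n}\bt_i(Q)\,b_j(\widetilde X;\BQ).$$
\end{Corollary}

\begin{proof}
Apply $(*)$ to the fibration $\widetilde X\to X\to BQ$.
\end{proof}

In particular, these numbers depend neither on the action of $Q$ on the
homotopy groups of $X$ nor on the Postnikov invariants that attach
$\widetilde X$ to $BQ$.

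\subsection{Aspherical manifolds}
Say that a closed aspherical manifold has the \emph{Singer property} if the
$\ell^2$--Betti numbers of its universal cover vanish outside the middle
dimension. An upper bound in $(*)$ passes this property from the base and the
fiber to the total space. Equality gives a converse.

\begin{Corollary}
Let $F\to E\to B$ be a bundle of closed aspherical manifolds which satisfies
the hypotheses of Corollary~\ref{cor:li} or of Theorem~\ref{thm:good}. Suppose
that $\widetilde E$ is not $\ell^2$--acyclic. Then $E$ has the Singer property
if and only if both $F$ and $B$ have it.
\end{Corollary}

\begin{proof}
By $(*)$, the polynomial $\sum\bt_n(\widetilde E)t^n$ is the product of the
corresponding polynomials for $B$ and $F$. A nonzero product is a monomial
exactly when both factors are monomials. By Poincar\'e duality, the degree of
such a monomial is half the dimension of the manifold.
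\end{proof}

\section{Arbitrary groups}\label{sec:rest}

\subsection{Finite type is needed}
Let $G$ be free of rank two, and let $G\to\BZ$ be onto. Then $\bt_1(G)=1$,
although $\BZ$ is $\ell^2$--acyclic. Here the fiber is not of finite type.

\subsection{A test case}
Our proofs use either an order on $Q$ or a supply of finite covers, and a
general group has neither. The simplest higher differential is the cup product
with a class $\omega\in H^k(Q;\BQ)$, where $k\ge2$.

When $Q$ is locally indicable, it is easy to see why this product is zero. Let
$X$ be a complex of finite type with fundamental group $Q$, and take $N=1$ in
\ref{modules}. The image of $\omega$ in
$H^k_Q(\widetilde X;\Pi)=H^k(\widetilde X;\BQ)$ vanishes. Since
$\mu(1\otimes f)=f$, the class $\omega$ acts by zero on
$H^*_Q(\widetilde X;M)$. By \ref{faithful}, it also acts by zero on
$H^*_Q(\widetilde X;\D(Q))$.

For an arbitrary group $Q$, our methods do not decide whether $\omega$ acts by
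zero on reduced $\ell^2$--cohomology. Problem~\ref{problem} in full generality
is left open here.

\begin{thebibliography}{99}

\bibitem{BJ} J. Boschheidgen, A. Jaikin-Zapirain, \emph{Twisted $L^2$-Betti
numbers of sofic groups}, arXiv:2201.03268.

\bibitem{DL} M. W. Davis, I. J. Leary, \emph{The $\ell^2$-cohomology of Artin
groups}, J. London Math. Soc. 68 (2003).

\bibitem{Ga} D. Gaboriau, \emph{Invariants $\ell^2$ de relations
d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002).

\bibitem{Gr} J. Gr\"ater, \emph{Free division rings of fractions of crossed
products of groups with Conradian left-orders}, Forum Math. 32 (2020).

\bibitem{JL} A. Jaikin-Zapirain, D. L\'opez-\'Alvarez, \emph{The strong Atiyah
and L\"uck approximation conjectures for one-relator groups}, Math. Ann. 376
(2020).

\bibitem{KS} D. Kielak, B. Sun, \emph{Agrarian and $\ell^2$-Betti numbers of
locally indicable groups, with a twist}, arXiv:2112.07394.

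\bibitem{Li} P. A. Linnell, \emph{Division rings and group von Neumann
algebras}, Forum Math. 5 (1993).

\bibitem{Lo} K. Lorensen, \emph{Groups with the same cohomology as their
profinite completions}, J. Algebra 320 (2008).

\bibitem{L1} W. L\"uck, \emph{$L^2$-Betti numbers of mapping tori and groups},
Topology 33 (1994).

\bibitem{L2} W. L\"uck, \emph{Approximating $L^2$-invariants by their
finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).

\bibitem{L3} W. L\"uck, \emph{$L^2$-invariants: theory and applications to
geometry and $K$-theory}, Springer (2002).

\bibitem{L4} W. L\"uck, \emph{Twisting $L^2$-invariants with
finite-dimensional representations}, arXiv:1510.00057.

\bibitem{N} A. Navas, \emph{On the dynamics of (left) orderable groups}, Ann.
Inst. Fourier 60 (2010).

\bibitem{ST} R. Sauer, A. Thom, \emph{A spectral sequence to compute
$L^2$-Betti numbers of groups and groupoids}, J. London Math. Soc. 81 (2010).

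\bibitem{Sc} K. Schreve, \emph{The strong Atiyah conjecture for virtually
cocompact special groups}, Math. Ann. 359 (2014).

\bibitem{Se} J.-P. Serre, \emph{Galois cohomology}, Springer (1997).

\end{thebibliography}

\end{document}
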